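\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Gv}{G^\vee}
\newcommand{\fgv}{\fg^\vee}
\newcommand{\XiS}{\widetilde\Xi}
\newcommand{\al}{\alpha}
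\newcommand{\e}{\varepsilon}
\newcommand{\pair}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the functoriality of the dual group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 14M27, 17B22}
\keywords{Dual group, spherical root, reductive group action}

\begin{document}

\begin{abstract}
  The dual group $\Gv_X$ of a variety $X$ with an action of a connected
  reductive group $G$ comes with a homomorphism to $\Gv$. Knop proved that a
  dominant $G$-morphism $X\to Y$, or a generically injective one $Y\to X$,
  induces a homomorphism $\Gv_Y\to\Gv_X$ over $\Gv$. His proof relies on the
  classification of spherical varieties. We give a short proof which uses
  instead the multiplication of regular functions, the local structure theorem,
  and elementary properties of root systems.
\end{abstract}

\maketitle

\section{Introduction}

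Consider a connected reductive group $G$ acting on an irreducible variety $X$,
the ground field $k$ being algebraically closed of characteristic zero. By work
of Brion \cite{Bri90} and Knop \cite{Kno94}, the invariant valuations of $X$ are
governed by a root system. Its simple roots form the set $\Sigma(X)$ of spherical
roots.

For spherical $X$, Gaitsgory and Nadler \cite{GN10} constructed a subgroup of the
Langlands dual group $\Gv$ which was expected to reflect this root system.
Sakellaridis and Venkatesh \cite{SV17} then described a dual group $\Gv_X$ by its
root datum and predicted a homomorphism $\varphi_X:\Gv_X\to\Gv$. Knop and Schalke
\cite{KS17} constructed $\varphi_X$ for all $G$-varieties. After normalizing it
(see Definition~\ref{def:dist}), Knop obtained the following result.

\begin{theorem}[{\cite[Thm.~1.1]{Kno19}}]\label{thm:main}
  Given a dominant $G$-morphism $X\to Y$ or a generically injective $G$-morphism
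  $Y\to X$, exactly one homomorphism $\eta:\Gv_Y\to\Gv_X$ satisfies
  $\varphi_X\circ\eta=\varphi_Y$. Its kernel is finite.
\end{theorem}

The proof in \cite{Kno19}, the only one we know of, reduces in a series of steps
to morphisms $G/P\to G/H$, where $G/H$ has rank one and $P$ is a maximal
parabolic subgroup of $H$. It then determines the Luna data of all these $G/P$,
family by family, using the classification of spherical varieties due to Luna,
Losev, and Bravi--Pezzini.

Here we prove Theorem~\ref{thm:main} directly. After passing to affine cones,
$k[Y]$ is a subalgebra or a quotient of $k[X]$. In both cases it follows at once
that each $\tau\in\Sigma(Y)$ lies in the convex cone spanned by $\Sigma(X)$. Our
main observation is that this alone forces the root space attached to $\tau$ into
the image of $\varphi_X$, unless $\tau=\al_1+2\al_2+3\al_3$ with support of type
$\sB_3$. For that $\tau$ one also needs to know that $\al_1\in\Sigma(X)$ implies
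$\al_2\in\Sigma(X)$. We deduce this from the local structure theorem.

Thus we need no reduction to rank one, no non-central valuations, and no Luna
data. The only input which stems from a classification is the list of shapes of
spherical roots and the construction of $(\Gv_X,\varphi_X)$. These are needed to
state the theorem. Three small devices are borrowed from \cite{Kno19}; they are
credited and proved where they occur.

\section{The dual group and a criterion for homomorphisms}\label{sec:dual}

Fix a maximal torus and a Borel subgroup $T\subseteq B=TU\subseteq G$, with
character group $\Lambda$, roots $\Phi$, and simple roots $S$. Lengths and angles
refer to a Weyl group invariant scalar product. All varieties are irreducible.
We recall the definitions of \cite{KS17} and \cite[\S2]{Kno19}.

The characters of the $B$-eigenvectors in $k(X)$ form a lattice
$\Xi(X)\subseteq\Lambda$. A $G$-invariant $\QQ$-valued valuation of $k(X)$ is
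\emph{central} if it is trivial on $k(X)^B$. Evaluation on $B$-eigenvectors
identifies the central valuations with a cone
\[
  \{a\in\Hom(\Xi(X),\QQ)\mid a(\sigma)\le0\text{ for all }\sigma\in\Sigma(X)\},
\]
where $\Sigma=\Sigma(X)$ is a linearly independent set of primitive elements of
$\ZZ S$. Put $\XiS(X)=\Xi(X)+\ZZ\Sigma$. Let $S^p=S^p(X)\subseteq S$ correspond
to the parabolic subgroup stabilizing a general $B$-orbit. All these data are
birational invariants.

The \emph{support} $|\sigma|$ of $\sigma\in\ZZ S$ is the set of simple roots
occurring in it. We call $\sigma$ \emph{admissible} if it appears in
Table~\ref{tab}, where $|\sigma|$ is numbered as in Bourbaki. The type is that of
$|\sigma|$; the primes only tell the last row from the second.

\begin{table}[ht]
\caption{}\label{tab}
$\begin{array}{lll}
  \text{type}&\sigma&\text{marked simple roots}\\ \hline
  \sA_n,\ n\ge1&\al_1+\dots+\al_n&\al_i,\ 1<i<n\\
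  \sB_n,\ n\ge2&\al_1+\dots+\al_n&\al_i,\ 1<i<n\\
  \sC_n,\ n\ge3&\al_1+2\al_2+\dots+2\al_{n-1}+\al_n&\al_3,\dots,\al_n\\
  \sF_4&\al_1+2\al_2+3\al_3+2\al_4&\al_1,\al_2,\al_3\\
  \sG_2&2\al_1+\al_2&\al_2\\
  \sG_2&\al_1+\al_2&\text{none}\\ \hline
  \sD_2=\sA_1\times\sA_1&\al_1+\al_2&\text{none}\\
  \sD_n,\ n\ge3&2\al_1+\dots+2\al_{n-2}+\al_{n-1}+\al_n&\al_2,\dots,\al_n\\
  \sB_3''&\al_1+2\al_2+3\al_3&\al_1,\al_2\\ \hline
\end{array}$
\end{table}

In the upper part of the table, $\sigma$ is a root of minimal length in
$\Phi\cap\ZZ|\sigma|$. It is its own \emph{associated root}. In the lower part,
$\sigma$ is the sum of two orthogonal \emph{associated roots}
$\gamma_1,\gamma_2$. These come with simple roots $\delta_1,\delta_2$:
\[
\begin{array}{lll}
  \sD_n,\ n\ge2:&\delta_1=\al_{n-1},\ \delta_2=\al_n,
     &\gamma_i=\al_1+\dots+\al_{n-2}+\delta_i;\\
  \sB_3'':&\delta_1=\al_1,\ \delta_2=\al_2,
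     &\gamma_1=\al_1+\al_2+2\al_3,\ \gamma_2=\al_2+\al_3.
\end{array}
\]
The dual group is defined by means of the following facts
\cite[Prop.~5.4, Thm.~7.1]{KS17}.
\begin{itemize}
\item[(R1)] Every $\sigma\in\Sigma$ is admissible, and its marked simple roots
  lie in $S^p$. Moreover, $S^p$ is orthogonal to $\XiS(X)$.
\item[(R2)] If $\sigma\in\Sigma$ is not a root, then
  $\delta_1^\vee=\delta_2^\vee$ and $\gamma_1^\vee=\gamma_2^\vee$ on $\XiS(X)$.
\item[(R3)] Let $\sigma^\vee$ be the restriction of $\gamma^\vee$ to $\XiS(X)$,
  where $\gamma$ is associated to $\sigma\in\Sigma$. Then the $\sigma$ and
  $\sigma^\vee$ define a based root datum on $\XiS(X)$.
\end{itemize}
In particular, distinct $\sigma,\sigma'\in\Sigma$ satisfy
\begin{equation}\label{eq:obtuse}
  (\sigma',\gamma)\le0\text{ for every $\gamma$ associated to $\sigma$,}
  \quad\text{hence}\quad(\sigma',\sigma)\le0.
\end{equation}
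The \emph{dual group} $\Gv_X$ is the connected complex reductive group with the
dual based root datum. So its maximal torus $A_X^\vee$ has cocharacter lattice
$\XiS(X)$, and $\Sigma$ is its set of simple coroots.

Fix a pinning $(e_{\al^\vee})_{\al\in S}$ of $\Gv$. Every admissible $\sigma$
determines a line $\ell_\sigma\subseteq\fgv$:
\[
  \ell_\sigma=
  \begin{cases}
    \fgv_{\sigma^\vee}&\text{if }\sigma\in\Phi,\\
    \CC(e_{\delta_1^\vee}-e_{\delta_2^\vee})&\text{in type }\sD_2,\\
    [\fgv_{\beta^\vee},e_{\delta_1^\vee}-e_{\delta_2^\vee}]
       &\text{in type }\sD_n,\ n\ge3,\\
    [\fgv_{\beta^\vee},2e_{\delta_1^\vee}-e_{\delta_2^\vee}]
       &\text{in type }\sB_3'',
  \end{cases}
\]
where $\beta^\vee=\gamma_1^\vee-\delta_1^\vee=\gamma_2^\vee-\delta_2^\vee$. Thus
$\ell_\sigma\subseteq\fgv_{\gamma_1^\vee}\oplus\fgv_{\gamma_2^\vee}$ if
$\sigma\notin\Phi$.

\begin{definition}\label{def:dist}
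  We say that $\varphi_X:\Gv_X\to\Gv$ is \emph{distinguished} if its restriction
  to $A_X^\vee$ is induced by $\XiS(X)\subseteq\Lambda$ and it maps the root
  space of $\sigma^\vee$ onto $\ell_\sigma$ for each $\sigma\in\Sigma(X)$.
\end{definition}

Such homomorphisms exist and have finite kernel (\cite[Thms.~7.7, 7.10]{KS17},
\cite[\S2]{Kno19}). In Theorem~\ref{thm:main} and below, $\varphi_X$ and
$\varphi_Y$ are arbitrary distinguished homomorphisms.

We split the proof in two by means of three conditions on a pair of
$G$-varieties $X$, $Y$:
\begin{itemize}
\item[(a)] $\Xi(Y)\subseteq\Xi(X)$.
\item[(b)] $\Sigma(Y)\subseteq\QQ_{\ge0}\Sigma(X)$.
\item[(c)] If $\al_1+2\al_2+3\al_3\in\Sigma(Y)$ is of type $\sB_3''$ and
  $\al_1\in\Sigma(X)$, then $\al_2\in\Sigma(X)$.
\end{itemize}

\begin{theorem}\label{thm:geometry}
  Conditions {\rm(a)--(c)} hold if there is a dominant $G$-morphism $X\to Y$.
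  They also hold if $X$ is normal and $Y\subseteq X$ is closed and $G$-stable.
\end{theorem}

\begin{theorem}\label{thm:criterion}
  If {\rm(a)--(c)} hold, then exactly one homomorphism $\eta:\Gv_Y\to\Gv_X$
  satisfies $\varphi_X\circ\eta=\varphi_Y$.
\end{theorem}

Theorem~\ref{thm:geometry} is proved in Sections~\ref{sec:affine}
and~\ref{sec:B3}, and Theorem~\ref{thm:criterion} in Section~\ref{sec:comb}. Only
the existence of $\eta$ is ever at issue. Indeed, two solutions give a morphism
$g\mapsto\eta(g)^{-1}\eta'(g)$ from a connected group to the finite set
$\ker\varphi_X$, so they agree. Also $\ker\eta\subseteq\ker\varphi_Y$ is finite.

\begin{proof}[Proof of Theorem~\ref{thm:main} from these two theorems]
  The dominant case is immediate. A generically injective morphism is birational
  onto the closure of its image, so in the other case we may take $Y$ closed in
  $X$. As in \cite{Kno19}, let $\overline X$ be the normalization of $X$ and
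  $\overline Y\subseteq\overline X$ a component of the preimage of $Y$ which
  dominates $Y$. Then $\eta$ is the composite
  $\Gv_Y\to\Gv_{\overline Y}\to\Gv_{\overline X}=\Gv_X$.
\end{proof}

\section{Reduction to affine varieties}\label{sec:affine}

We first show that it suffices to prove (a)--(c) under the assumption
\begin{equation}\label{eq:affine}
  \text{$X,Y$ are affine, and $k[Y]$ is a $G$-subalgebra or a
  $G$-quotient of $k[X]$.}
\end{equation}
We no longer require normality in \eqref{eq:affine}.

By Sumihiro's theorem \cite{Sum74}, a normal $G$-variety is covered by $G$-stable
open sets which embed equivariantly into projective spaces of $G$-modules. So in
the second case of Theorem~\ref{thm:geometry} we may assume
$Y\subseteq X\subseteq\PP(V)$. In the first case we may shrink $X$ and $Y$ and
use the graph of the morphism to arrange $X\subseteq\PP(V')\times\PP(V)$ and
$Y\subseteq\PP(V)$, the morphism being the projection.

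Let $\widehat X$ and $\widehat Y$ be the closures of the corresponding cones in
$V$ or $V'\oplus V$. They satisfy \eqref{eq:affine} for the group $G\times C$,
where $C$ is the torus of scalars on $V$, respectively on $V'$ and $V$. We have
$k(X)=k(\widehat X)^C$, and so $\Xi(X)=\Xi(\widehat X)\cap\Lambda$. Spherical
roots are unchanged by taking the rational quotient by a central torus
\cite[Satz~8.1.4]{Kno93}, and so $\Sigma(X)=\Sigma(\widehat X)$. The same holds
for $Y$. This completes the reduction.

Let $R=\bigoplus_\lambda R_\lambda$ be the isotypic decomposition of a rational
$G$-algebra, indexed by highest weights. A \emph{tail} of $R$ is a weight
$\lambda+\mu-\nu$ such that $R_\lambda R_\mu$ has a non-zero projection to
$R_\nu$. The next lemma is well known; see \cite[Lemma~5.1]{Kno91}, \cite{AT00},
and \cite[Prop.~2.13]{AB05}. We recall the argument since $X$ need not be normal
or spherical. It uses that $R$ is finitely generated, or a domain, if and only if
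$R^U$ is \cite{Pop86}.

\begin{lemma}\label{lem:tails}
  For an affine $G$-variety $X$, the highest weights of $R=k[X]$ generate the
  group $\Xi(X)$, and the tails of $R$ generate the cone $\QQ_{\ge0}\Sigma(X)$.
\end{lemma}

\begin{proof}
  By the Lie--Kolchin theorem, each $B$-eigenvector in $k(X)$ is a quotient of
  two highest weight vectors of $R$. This gives the first claim.

  For $a\in\Hom(\Xi(X),\QQ)$ and $h=\sum h_\lambda\in R$ put
  $v_a(h)=\min\{a(\lambda)\mid h_\lambda\ne0\}$. A central valuation $v$ inducing
  $a$ equals $v_a$ on $R$, because the $G$-modules $\{v\ge c\}$ and
  $\{v_a\ge c\}$ have the same highest weight vectors. Now $v_a$ defines an
  algebra filtration if and only if $a\le0$ on all tails. In that case the
  associated graded algebra has $U$-invariants $R^U$, so it is a domain, and
  $v_a$ extends to a central valuation. Hence the tails and $\Sigma(X)$ have the
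  same dual cone.

  It remains to see that the tails generate a finitely generated monoid. The
  subalgebra $\mathcal R\subseteq R\otimes k[\Lambda]$ generated by all
  $R_\lambda t^\lambda$ is finitely generated, since $R^U$ is. Hence so is
  $\mathcal R^U$, and so is the monoid
  $\{\lambda-\nu\mid\mathcal R\cap R_\nu t^\lambda\ne0\}$. This monoid contains
  all tails and consists of sums of tails.
\end{proof}

Under \eqref{eq:affine}, every highest weight and every tail of $k[Y]$ is one of
$k[X]$. \emph{This proves {\rm(a)} and {\rm(b)}.}

For (c) we use the following algebraic form of localization at a set of simple
roots.

\begin{lemma}\label{lem:local}
  Let $Q=MQ_u\supseteq B$ be the parabolic subgroup given by $S_0\subseteq S$.
  The tails of $R^{Q_u}$, for $M$ or for its derived group $M'$, are the tails of
  $R$ which lie in $\ZZ S_0$.
\end{lemma}

\begin{proof}
  The $M$-isotypic component $R_\lambda^{Q_u}$ is the sum of the weight spaces of
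  $R_\lambda$ with weights in $\lambda-\ZZ S_0$. So for
  $\lambda+\mu-\nu\in\ZZ S_0$, the $G$-module $R_\lambda\otimes R_\mu$ and the
  $M$-module $R_\lambda^{Q_u}\otimes R_\mu^{Q_u}$ have the same highest weight
  vectors of weight $\nu$. Passing to $M'$ merely restricts the weights, and this
  restriction is injective on $\ZZ S_0$.
\end{proof}

\section{The \texorpdfstring{$\sB_3$}{B3}-case}\label{sec:B3}

We recall the local structure theorem (\cite[\S1]{BLV86}, \cite[\S2]{Kno94}). Let
$X$ be an affine $G$-variety and $f\in k[X]$ a highest weight vector. Let
$P=LP_u$, with $T\subseteq L$, be the stabilizer of the line $kf$, and let
$P^-=LP_u^-$ be its opposite. Then
\[
  Z_X=\{x\in X\mid f(x)\ne0,\ (\xi f)(x)=0\text{ for all }\xi\in\fp_u^-\}
\]
is $L$-stable, and the action gives an isomorphism $P_u\times Z_X\to\{f\ne0\}$.
In particular,
\begin{equation}\label{eq:slice}
  k[Z_X]=k[X]^{P_u}[f^{-1}].
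\end{equation}
Normality plays no role, since the statement is pulled back from the dual of the
simple module generated by $f$.

We now prove (c) under assumption \eqref{eq:affine}. Let
$\tau=\al_1+2\al_2+3\al_3\in\Sigma(Y)$ and $\al_1\in\Sigma(X)$. Spherical roots
span extremal rays of the cone in Lemma~\ref{lem:tails}. Hence a positive
multiple of $\tau$ is a tail of $k[Y]$, and some $m\al_1$ with $m>0$ is a tail of
$k[X]$. It suffices to show that $m\al_2$ is a tail of $k[X]$, since a simple
root lying in $\QQ_{\ge0}\Sigma(X)$ belongs to $\Sigma(X)$.

Apply Lemma~\ref{lem:local} with $S_0=|\tau|$, and replace $G$, $k[X]$, $k[Y]$ by
$M'$, $k[X]^{Q_u}$, $k[Y]^{Q_u}$. The algebras of highest weight vectors do not
change, so the new algebras are finitely generated and \eqref{eq:affine} still
holds. Now $G$ is simple of type $\sB_3$ and $k[Y]$ has a non-zero tail. By (R1),
all highest weights of $k[Y]$ are orthogonal to $\al_1$ and $\al_2$.

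Choose a highest weight vector $f\in k[Y]$ of weight $\lambda\ne0$. View it as,
or lift it to, a highest weight vector of $k[X]$. Then $Z_X$ is the preimage of
$Z_Y$, respectively $Z_Y=Z_X\cap Y$. The group $K=L'\cong\mathrm{SL}(3)$ has
simple roots $\al_1,\al_2$. It acts trivially on $k[Y]^{P_u}$, hence on $Z_Y$.
The key point is that the slice for $P_u$ also meets the general orbit of
$P_u^-$.

\begin{lemma}\label{lem:dense}
  The set $P_u^-Z_X$ is dense in $X$.
\end{lemma}

\begin{proof}
  The set $GY^U$ is not dense in $Y$. Otherwise $k[Y]$ would embed into
  $k[G/U]\otimes k[Y^U]$, which is graded by its isotypic components and so has
  no non-zero tail. Since $P_uZ_Y$ is open in $Y$, we can therefore choose
  $z\in Z_Y\setminus GY^U$ and $x\in Z_X$ such that $x$ maps to $z$, respectively
  $x=z$.

  Grade $\fg=\fg(-2)\oplus\dots\oplus\fg(2)$ by the coefficient of $\al_3$. Then
  $\fg(1)\cong\fg(-2)$ and $\fg(2)\cong\fg(-1)$ are the two simple $K$-modules of
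  dimension $3$. We have $T_zY=\fg(1)z\oplus\fg(2)z\oplus T_zZ_Y$, and $K$ acts
  trivially on the last summand. Hence
  \begin{equation}\label{eq:tangent}
    \fg(-2)z\subseteq\fg(1)z,\qquad\fg(-1)z\subseteq\fg(2)z.
  \end{equation}

  We claim that the $K$-stable subalgebra $\fp_u^-\cap\fg_z$ of
  $\fp_u^-=\fg(-1)\oplus\fg(-2)$ is zero. It is not all of $\fp_u^-$, because
  $KP_u^-$ contains a conjugate of $U$ and $z\notin GY^U$. It is not $\fg(-1)$,
  which is no subalgebra. Suppose it is $\fg(-2)$. Then $\fg(-1)z=\fg(2)z$ by
  \eqref{eq:tangent}. So, given a root vector $e_\beta\in\fg(2)$, there is
  $\xi\in\fg(-1)$ with $e_\beta+\xi\in\fg_z$. Thus $\fg_z$ contains
  $[e_\beta+\xi,e_{-\beta}]=[e_\beta,e_{-\beta}]$. This is impossible, as
  $f(z)\ne0$ and $\pair{\lambda}{\beta^\vee}\ne0$. The claim follows.

  By the claim and \eqref{eq:tangent}, the map $P_u^-\times Z_Y\to Y$ has
  injective differential at $(1,z)$. So $1$ is an isolated point of
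  \[
    \{u\in P_u^-\mid u^{-1}z\in Z_Y\}=\{u\in P_u^-\mid u^{-1}x\in Z_X\}.
  \]
  The right hand side is the fiber of $P_u^-\times Z_X\to X$ over $x$. The source
  of this map is irreducible of dimension $\dim X$, so the map is dominant.
\end{proof}

By Lemma~\ref{lem:dense} and \eqref{eq:slice}, restriction to $Z_X$ embeds the
$K$-algebra $k[X]^{P_u^-}$ into $k[X]^{P_u}[f^{-1}]$. As $f$ is $K$-invariant,
every $K$-tail of $k[X]^{P_u^-}$ is a $K$-tail of $k[X]^{P_u}$.

Now $m\al_1$ is a tail of $k[X]^{P_u}$ by Lemma~\ref{lem:local}. In the standard
coordinates, the Weyl group element
$(\e_1,\e_2,\e_3)\mapsto(-\e_3,-\e_2,-\e_1)$ interchanges $\al_1$ with $\al_2$
and $P_u$ with $P_u^-$. So $m\al_2$ is a tail of $k[X]^{P_u^-}$, hence of
$k[X]^{P_u}$, hence of $k[X]$. This proves (c) and
Theorem~\ref{thm:geometry}.\qed

\section{Proof of the criterion}\label{sec:comb}

Write $\Sigma=\Sigma(X)$ and $S^p=S^p(X)$. Let $\fn_X\subseteq\fgv$ be the Lie
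algebra generated by the lines $\ell_\sigma$, $\sigma\in\Sigma$. It is the image
under $\varphi_X$ of the sum of the positive root spaces of $\Gv_X$. For an
admissible $\tau\in\QQ_{\ge0}\Sigma$ write
\[
  \tau=\sum_{\sigma\in\Sigma_\tau}c_\sigma\sigma
  \quad\text{with }\Sigma_\tau\subseteq\Sigma\text{ and all }c_\sigma>0.
\]
Then $|\sigma|\subseteq|\tau|$ for all $\sigma\in\Sigma_\tau$. Since
$\tau\in\QQ\,\XiS(X)$, it satisfies the linear relations in (R1) and (R2).

\begin{lemma}\label{lem:integral}
  If the Dynkin diagram of $|\tau|$ is a chain, then all $c_\sigma$ are integers.
\end{lemma}

\begin{proof}
  Form $\Sigma'$ from $\Sigma_\tau$ by replacing each element of type $\sD_2$ by
  its two summands. By \eqref{eq:obtuse}, the resulting vectors are distinct and
  have pairwise non-positive scalar products. They lie in an open half-space, so
  they are linearly independent. They are also orthogonal to $S^p$, because a
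  simple root orthogonal to an element of type $\sD_2$ is orthogonal to both
  summands.

  Number $|\tau|=\{\beta_1,\dots,\beta_n\}$ along the chain, long roots first.
  Let $p$ be the projection of $\QQ|\tau|$ which forgets the coefficient of
  $\beta_i$ whenever $i>1$ and $\beta_{i-1}\in S^p$. It never forgets the first
  non-zero coefficient of a vector orthogonal to $S^p$. So $p$ is injective on
  $\QQ\Sigma'$. On the other hand, in Table~\ref{tab} each coefficient greater
  than $1$ is immediately preceded by a marked root (the types $\sD_m$, $m\ge4$,
  do not occur in a chain). Thus $p(\Sigma')$ consists of linearly independent
  vectors of the form $(0,\dots,0,1,\dots,1,0,\dots,0)$.

  It is classical that an integral vector in the span of such vectors has
  integral coefficients. Indeed, the map
  $(x_1,\dots,x_r)\mapsto(x_1,x_2-x_1,\dots,x_r-x_{r-1},-x_r)$ turns them into
  differences of two unit vectors. Being independent, these are the edges of a
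  forest. The coefficient of an edge at a leaf is a coordinate up to sign; remove
  that edge and repeat. Applying this to $p(\tau)$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:line}
  Let $\tau\in\QQ_{\ge0}\Sigma$ be admissible. If $\tau$ is of type $\sB_3''$,
  assume that $\al_1\in\Sigma$ implies $\al_2\in\Sigma$. Then $\tau\in\ZZ\Sigma$
  and $\ell_\tau\subseteq\fn_X$.
\end{proposition}

\begin{proof}
  We may assume $\tau\notin\Sigma$. Outside type $\sD$, the first assertion is
  Lemma~\ref{lem:integral}.

  \emph{The case $\tau\in\Phi$.} Consider the root system with basis
  $\Sigma_\tau$ given by (R3). By Lemma~\ref{lem:integral} we can write
  $\tau=\theta_1+\dots+\theta_r$ as a sum of its positive roots. Take $r$
  minimal. Then no $\theta_1+\theta_i$ is a root, so
  $\pair{\theta_i}{\theta_1^\vee}\ge0$ for all $i$, and
  $\pair{\tau}{\theta_1^\vee}\ge2$. Hence $\varphi_X$ maps the root space of
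  $\theta_1^\vee$ to a line $\ell\subseteq\fn_X$ on which the cocharacter $\tau$
  has weight at least $2$. This line lies in the algebra generated by the
  $\ell_\sigma$ with $\sigma\in\Sigma_\tau$, hence in the sum of the
  $\fgv_{\beta^\vee}$ with $\beta\in\Phi\cap\ZZ|\tau|$. As $\tau$ has minimal
  length among these $\beta$, we have $\pair{\tau}{\beta^\vee}\le1$ unless
  $\beta=\tau$. So $\ell=\ell_\tau$.

  \emph{The case $\sD_n$.} If both associated roots of $\tau$ lie in $\Sigma$, we
  are done. For $n=2$ this is the only possibility. Let $n\ge3$ and use
  induction. In the standard coordinates $\tau=2\e_1$, and $\al_1=\e_1-\e_2$ is
  the only element of $|\tau|$ not orthogonal to $\tau$. Consider any
  $\sigma\in\Sigma_\tau$ with $\al_1\in|\sigma|$. It is of type $\sA$ or $\sD$.

  Suppose it is of type $\sD$. Then (R2), evaluated on $\tau$, shows that $\al_1$
  is neither of the two roots $\delta_i$ of $\sigma$. So $\al_1$ has coefficient
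  $2$ in $\sigma$, i.e., $(\sigma,\e_1)=2$. Since $(\sigma,\sigma)=4$, we get
  $\sigma=\tau$, which was excluded.

  So $\sigma$ is of type $\sA$. As $\al_1\notin S^p$, it is an end of $|\sigma|$.
  Thus $\sigma=\e_1-\e_j$ with $2\le j\le n$, or $\sigma=\e_1+\e_n$. If there are
  two such $\sigma$, then by \eqref{eq:obtuse} they are the associated roots
  $\e_1\pm\e_n$ of $\tau$. If there is only one, then $c_\sigma=2$, and
  $\tau'=\tau-2\sigma$ lies in $\QQ_{\ge0}\Sigma$. This rules out
  $\tau'=\pm2\e_n=\pm(\al_n-\al_{n-1})$. Hence $\sigma=\e_1-\e_j$ with $j<n$, and
  $\tau'=2\e_j$ is admissible of type $\sD_{n-j+1}$. By induction
  $\tau'\in\ZZ\Sigma$ and $\ell_{\tau'}\subseteq\fn_X$.

  We conclude with the identity $\ell_\tau=[\ell_\sigma,\ell_{\tau'}]$, observed
  in \cite[\S4]{Kno19}. For $j=n-1$ it is the definition of $\ell_\tau$. For
  $j<n-1$, the line $\ell_\sigma$ commutes with
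  $E=e_{\al_{n-1}^\vee}-e_{\al_n^\vee}$. Identifying roots and coroots, we get
  \[
    [\ell_\sigma,\ell_{\tau'}]
    =\bigl[[\fgv_{\e_1-\e_j},\fgv_{\e_j-\e_{n-1}}],E\bigr]
    =[\fgv_{\e_1-\e_{n-1}},E]=\ell_\tau.
  \]

  \emph{The case $\sB_3''$.} Since
  $\pair{\tau}{\al_1^\vee}=0\ne\pair{\tau}{\al_3^\vee}$, we have
  $\al_1+\al_3\notin\Sigma$ by (R2). So every element of $\Sigma_\tau$ is a sum
  $\al_i+\dots+\al_j$ of consecutive simple roots. The coefficients of $\tau$
  increase strictly, so each of $\al_1,\al_2,\al_3$ is the first term of such a
  sum. In particular $\al_3\in\Sigma$. By (R1) this gives $\al_2\notin S^p$, and
  then $\al_1+\al_2+\al_3\notin\Sigma$.

  If $\al_1\in\Sigma$, then $|\tau|\subseteq\Sigma$ by assumption. Otherwise
  $\al_1+\al_2\in\Sigma$. Then $\al_2\notin\Sigma$ by \eqref{eq:obtuse}, so
  $\gamma_2=\al_2+\al_3\in\Sigma$, while
  $\gamma_1^\vee=(\al_1+\al_2)^\vee+\al_3^\vee$. In both cases $\fn_X$ contains
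  $\fgv_{\gamma_1^\vee}\oplus\fgv_{\gamma_2^\vee}$, and hence $\ell_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  By (a)--(c) and Proposition~\ref{prop:line}, we have $\XiS(Y)\subseteq\XiS(X)$
  and $\fn_Y\subseteq\fn_X$. The rest is formal; compare
  \cite[Lemma~3.1]{Kno19}. The first inclusion induces a homomorphism
  $\iota:A_Y^\vee\to A_X^\vee$ over $\Gv$. Together they show that $\varphi_Y$
  maps a Borel subgroup $B_Y^\vee$ into the reductive group
  $H=\varphi_X(\Gv_X)$. The resulting morphism $\Gv_Y/B_Y^\vee\to\Gv/H$ goes from
  a complete variety to an affine one, so it is constant. Hence
  $\varphi_Y(\Gv_Y)\subseteq H$.

  Let $\Gamma$ be the identity component of $\Gv_Y\times_{\Gv}\Gv_X$. The
  projection $\Gamma\to\Gv_Y$ is surjective with finite kernel. So $\Gamma$ is
  reductive, and the graph of $\iota$ is a maximal torus of it. The kernel is
  central, hence lies in this graph, hence is trivial. Thus $\Gamma$ is the graph
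  of the required homomorphism $\eta$.
\end{proof}

\begin{remark}
  The extra assumption in Proposition~\ref{prop:line} is necessary. The variety
  $\sF_4(3)$ in the appendix of \cite{Kno19} has
  $\Sigma=\{\al_1,\al_2+\al_3,\al_3,\al_4\}$. Its cone contains
  $\tau=\al_1+2\al_2+3\al_3$. But $\fn_X$ is a sum of root spaces whose roots
  involve $\al_2^\vee$ with even coefficient, so $\ell_\tau\not\subseteq\fn_X$.
\end{remark}

\end{document}
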